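# Standardized kernel scores and extremal random polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spread of a distribution is often measured by the expected size of a figure spanned by independent samples. Bilyk, Ferizović, Glazyrin, Matzke, Park and Vlasiuk conjectured that, among distributions on a sphere, the uniform one maximizes the $s$-th moment of the volume of a random simplex or parallelepiped when $0<s<2$. They also conjectured that the maximizers for the simplex are discrete when $s>2$. We prove both conjectures in all dimensions and find all maximizers for $s<2$. The moments are in general not concave in the distribution, but their logarithms are, so the standardized kernel scores of Bolin and Wallin have proper analogues for these kernels.

The method extends to convex hulls of arbitrarily many points, whose expected intrinsic volumes we show to satisfy an Alexandrov–Fenchel inequality. As a consequence, for every $n>k$, the uniform distribution on the sphere is the only distribution on the ball that maximizes the expected $k$-th intrinsic volume of the hull of $n$ independent points.

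## 1. Introduction

Many measures of the spread of a distribution $\mathbb P$ on $\mathbb R^d$ have the form
$$
G(\mathbb P)=\mathsf E[g(X_1,\dots,X_n)],\tag{1}
$$
where $X_1,\dots,X_n\sim\mathbb P$ are independent and $g$ is the size of a figure spanned by the points. A basic problem is to find the distribution on a given set that maximizes $G$. Let $\sigma$ be the uniform distribution on the unit sphere $\mathbb S^{d-1}$, where $d\ge2$ throughout. For $g(x,y)=\|x-y\|^s$, Björck (1956) showed that $\sigma$ is the only maximizer on the sphere if $0<s<2$, and that the maximizers are discrete if $s>2$.

We study three replacements for the distance:

- $A(x_1,\dots,x_n)$, the $(n-1)$-dimensional volume of the simplex with vertices $x_i$, for $2\le n\le d+1$.
- $D(x_1,\dots,x_n)=\|x_1\wedge\dots\wedge x_n\|$, the volume of the parallelepiped spanned by the $x_i$, for $2\le n\le d$.
- $C_k(x_1,\dots,x_n)=V_k(\operatorname{conv}\{x_1,\dots,x_n\})$, the $k$-th intrinsic volume of the convex hull, for $1\le k\le d$ and $n\ge k+1$.

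Up to constants, $V_d$, $V_{d-1}$ and $V_1$ are volume, surface area and mean width.

Bilyk et al. (2023, Sections 1 and 2) made two conjectures for $n\ge3$. The first is that $\sigma$ maximizes $G$ on the sphere for $g=A^s$ and $g=D^s$ whenever $0<s<2$. The second is that the maximizers for $g=A^s$ are discrete whenever $s>2$.

The exponent $s=2$ is understood, because the kernels are then polynomials (Pronzato et al., 2017; Cahill and Casazza, 2022; Bilyk et al., 2023). For $s>2$, Bilyk et al. (2023) solved the problem for $D^s$, and for $A^s$ with $n=d+1$. For parallelepipeds, Brazitikos et al. (2023) treated $s=1$, and Brazitikos and Liakopoulos (2025) treated general exponents for two vectors. For convex hulls, the best sampling density on the boundary of a smooth body is known in the limit $n\to\infty$ (Reitzner, 2002; Schütt and Werner, 2003), but these asymptotics do not identify the maximizer for a fixed $n$.

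Our approach is through scoring rules. A scoring rule assigns a number $S(\mathbb P,y)$ to a distribution $\mathbb P$ and an outcome $y$. Write $S(\mathbb P,\mathbb Q)$ for its mean when $y\sim\mathbb Q$. The rule is proper if $S(\mathbb P,\mathbb Q)\le S(\mathbb Q,\mathbb Q)$ always holds (Gneiting and Raftery, 2007). For a proper, rotation invariant rule on the sphere, $S(\sigma,y)$ is constant in $y$, and so
$$
S(\mathbb Q,\mathbb Q)\ge S(\sigma,\mathbb Q)=S(\sigma,\sigma).
$$
The first conjecture therefore follows if there is such a rule for which $S(\mathbb Q,\mathbb Q)$ is a strictly decreasing function of $G(\mathbb Q)$. This link between proper scores and maximum entropy is developed by Grünwald and Dawid (2004).

Bolin and Wallin (2023) constructed rules of this type for $n=2$ and negative definite $g$, by transforming $G$ before taking its tangent. The logarithm gives their standardized kernel score, which up to an additive constant is
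$$
S(\mathbb P,y)=-\frac{\mathsf E[g(y,X)]}{G(\mathbb P)}-\frac12\log G(\mathbb P).\tag{2}
$$
Their purpose was to remove scale dependence, and in their setting $G$ is already concave. We use the same standardization to obtain concavity where $G$ lacks it. The rule we need is
$$
S_g(\mathbb P,y)=-\frac{\mathsf E[g(y,X_2,\dots,X_n)]}{G(\mathbb P)}-\frac1n\log G(\mathbb P).\tag{3}
$$

We make two contributions.

(i) We prove both conjectures of Bilyk et al. (2023). For $0<s<2$ the maximizer is unique, up to sign changes in the case of $D^s$ (Theorem 5). For $s>2$, every maximizer for $A^s$ has finite support, on any compact set where $A$ does not vanish identically (Theorem 6).

(ii) We prove an Alexandrov–Fenchel inequality for the expected intrinsic volumes of random polytopes (Theorem 4). It makes the choice of sampling distribution a concave problem for every $n$, and we solve that problem for the ball (Corollary 2).

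To prove propriety we use the local-to-global principle of Oppenheim (2018), Anari et al. (2024) and Brändén and Huh (2020). Anari et al. also proved the finite form of the log-concavity that we need for $D^s$. Its relevance to the first conjecture seems to have gone unnoticed. To our knowledge, the inequality for convex hulls is new.

Section 2 introduces a condition on kernels that replaces negative definiteness, and Section 3 shows that it makes (3) proper. Section 4 verifies the condition for the three geometric kernels. The extremal problems are solved in Section 5, and Section 6 is a discussion. Two appendices contain (A) the equality cases and (B) the proofs of the propositions.

## 2. Hyperbolicity of kernels

We first show by an example why the two-point argument fails, and then define a weaker property that can be checked two points at a time.

Let $\Omega\subset\mathbb R^d$ be compact. A *kernel of order $n$* is a continuous symmetric function $g:\Omega^n\to[0,\infty)$. For finite signed measures on $\Omega$, put
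$$
G(\mu_1,\dots,\mu_n)=\int g\,d\mu_1\cdots d\mu_n .
$$
A point $x$ in an argument stands for $\delta_x$, and $\mu[j]$ stands for $j$ copies of $\mu$. Thus $G(\mathbb P)=G(\mathbb P[n])$. For kernels of order two we write $b$ and $B$ in place of $g$ and $G$. A symmetric function $b$ is negative definite if $\sum_{i,j}a_ia_jb(x_i,x_j)\le0$ whenever $\sum_ia_i=0$.

### 2.1. Motivation

For a proper rule, $S(\mathbb Q,\mathbb Q)=\max_{\mathbb P}S(\mathbb P,\mathbb Q)$ is convex in $\mathbb Q$. An ordinary kernel score has $S(\mathbb Q,\mathbb Q)$ proportional to $-G(\mathbb Q)$, so it can be proper only if $G$ is concave. This fails already for triangles.

**Example 1.** Let $n=3$ and $g=A^s$. Fix $x\in\mathbb S^{d-1}$ and put $\mathbb P_t=(1-t)\delta_x+t\sigma$. A triangle with two vertices at $x$ has area zero, and $G(x,\sigma,\sigma)=G(\sigma)$ by symmetry. Hence
$$
G(\mathbb P_t)=t^2(3-2t)\,G(\sigma).
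$$
This is strictly convex for $t<1/2$. Its logarithm, however, is $2\log t+\log(3-2t)$ plus a constant, which is concave on $(0,1]$.

### 2.2. Definition and properties

**Definition 1.** A kernel $g$ of order $n\ge2$ is *hyperbolic* if
$$
G(\mathbb P,\mathbb Q,\mathbb P_3,\dots,\mathbb P_n)^2\ge G(\mathbb P,\mathbb P,\mathbb P_3,\dots,\mathbb P_n)\,G(\mathbb Q,\mathbb Q,\mathbb P_3,\dots,\mathbb P_n)\tag{4}
$$
for all probability measures $\mathbb P,\mathbb Q,\mathbb P_3,\dots,\mathbb P_n$ on $\Omega$.

By homogeneity, (4) then holds for all finite non-negative measures. By weak approximation, it is enough to check (4) for finitely supported measures. In particular, a kernel that is a pointwise limit of hyperbolic kernels is hyperbolic.

We will use the following standard facts, whose proofs are included in Appendix B.

**Proposition 1.** *Let $b$ be a kernel of order two.*

*(i) If $b(x,y)=w(x)w(y)b_0(x,y)$, where $w\ge0$ and $b_0\ge0$ is negative definite, then $b$ is hyperbolic. Here $w$ and $b_0$ need not be continuous.*

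*(ii) If $b$ is hyperbolic, then $B(\nu,\mathbb P)^2\ge B(\nu,\nu)B(\mathbb P,\mathbb P)$ for every finite signed measure $\nu$. If also $B(\mathbb P,\mathbb P)>0$ and $B(\nu,\mathbb P)=B(\nu,\nu)=0$, then $B(\nu,y)=0$ for all $y\in\Omega$.*

*(iii) If $b$ is hyperbolic and strictly positive, then $b^s$ is hyperbolic for $0<s\le1$.*

Part (i) is the gain over negative definiteness: the kernel may be rescaled by a different factor at each point.

### 2.3. Reduction to two points

The *sections* of $g$ are the kernels $g(\cdot,\cdot,z_3,\dots,z_n)$ with $z_3,\dots,z_n\in\Omega$ fixed. The next theorem is a continuous version of the local-to-global principle cited in the introduction. Its proof follows the Bochner argument of Shenfeld and van Handel (2019).

**Theorem 1.** *Let $g$ be a kernel of order $n$ such that $\{g>0\}$ is dense in $\Omega^n$. If all sections of $g$ are hyperbolic, then $g$ is hyperbolic.*

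*Proof.* We show by induction on $j=2,\dots,n$ that the kernel
$$
G(\cdot,\cdot,\mathbb P_3,\dots,\mathbb P_j,z_{j+1},\dots,z_n)
$$
is hyperbolic for all choices of the measures and points. The case $j=2$ is the assumption, and $j=n$ is the conclusion.

Assume the claim for some $j<n$. Fix finitely supported $\mathbb P_3,\dots,\mathbb P_j$, points $z_{j+2},\dots,z_n$, and points $x_1,\dots,x_m$ with $m\ge3$. Let $u\in\mathbb R^m$ represent $\sum_iu_i\delta_{x_i}$, and define the symmetric trilinear form
$$
T(u,v,p)=G(u,v,p,\mathbb P_3,\dots,\mathbb P_j,z_{j+2},\dots,z_n).
$$
By approximation, it suffices to prove
$$
T(u,v,p)^2\ge T(u,u,p)\,T(v,v,p)\tag{5}
$$
for vectors $u,v,p$ with positive entries.

Regard the $x_i$, the $z_i$ and the atoms of the $\mathbb P_i$ as one finite list of labelled points. Both sides of (5) are continuous in their positions, and $\{g>0\}$ is open and dense. After an arbitrarily small perturbation, we may therefore assume that $g$ is positive at any $n$ points with distinct labels. For the standard basis vectors, we then have $T(e_a,e_b,e_c)>0$ whenever $a,b,c$ are distinct.

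Fix $p$, put $r_i=T(p,p,e_i)>0$, and define for $u,v\in\mathbb R^m$
$$
(Lu)_i=\frac{p_i}{r_i}\,T(u,p,e_i),\qquad \langle u,v\rangle_*=\sum_i\frac{r_i}{p_i}u_iv_i .
$$
Then $\langle Lu,v\rangle_*=T(u,v,p)$, so $L$ is self-adjoint. The matrix of $L$ is non-negative, its off-diagonal entries are positive, and $Lp=p$. By the Perron–Frobenius theorem, $1$ is its largest eigenvalue and is simple.

The induction hypothesis applies to each form $T(\cdot,\cdot,e_i)$. Proposition 1(ii) thus gives, for every $u\in\mathbb R^m$,
$$
\langle Lu,Lu\rangle_*=\sum_ip_i\frac{T(u,p,e_i)^2}{T(p,p,e_i)}\ge\sum_ip_iT(u,u,e_i)=\langle Lu,u\rangle_* .
$$
Every eigenvalue of $L$ therefore satisfies $\lambda^2\ge\lambda$, so all eigenvalues other than $1$ are non-positive. Hence $T(\cdot,\cdot,p)$ is not positive definite on any two-dimensional subspace. If (5) failed, the span of $u$ and $v$ would be such a subspace. ∎

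## 3. Standardized kernel scores of higher order

We can now extend the propriety of (2) to the rule (3).

**Theorem 2.** *Let $g$ be a hyperbolic kernel of order $n$. Then $S_g$ is proper on the class of probability measures with $G(\mathbb P)>0$. Moreover, $G^{1/n}$ is concave on the set of all probability measures on $\Omega$.*

*Proof.* Let $G(\mathbb P)>0$, let $\mathbb Q$ be arbitrary, and put $a_j=G(\mathbb Q[j],\mathbb P[n-j])$. By (4), $a_j^2\ge a_{j-1}a_{j+1}$. If all $a_j$ are positive, the ratios $a_{j+1}/a_j$ are non-increasing, and hence
$$
a_1^{\,n}\ge a_0^{\,n-1}a_n,\qquad a_2^{\,n-1}\ge a_1^{\,n-2}a_n .\tag{6}
$$
In general, replace $\mathbb Q$ by $(1-\varepsilon)\mathbb Q+\varepsilon\mathbb P$, for which $a_j\ge\varepsilon^ja_0>0$, and let $\varepsilon\to0$. So (6) always holds.

Suppose that $G(\mathbb Q)>0$ and put $r=(a_n/a_0)^{1/n}$. By (6), $a_1/a_0\ge r\ge1+\log r$. Therefore
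$$
S_g(\mathbb P,\mathbb Q)=-\frac{a_1}{a_0}-\frac1n\log a_0\le-1-\frac1n\log a_n=S_g(\mathbb Q,\mathbb Q).
$$

The first inequality in (6) also bounds $G(\mathbb Q)^{1/n}$ above by $a_1a_0^{1/n-1}$. This bound is affine in $\mathbb Q$ and is attained at $\mathbb Q=\mathbb P$, which proves the concavity inequality for every mixture $\mathbb P$ with $G(\mathbb P)>0$. If $G$ vanishes at a mixture with positive weights, it vanishes at each component, and the inequality is trivial. ∎

This gives an optimality criterion in the style of Kiefer and Wolfowitz (1960).

**Corollary 1.** *Let $g$ be hyperbolic and $G(\mathbb P)>0$. Then $\mathbb P$ maximizes $G$ among the probability measures on $\Omega$ if and only if $G(y,\mathbb P[n-1])\le G(\mathbb P)$ for all $y\in\Omega$.*

*Proof.* The condition says that $S_g(\mathbb P,y)\ge S_g(\mathbb P,\mathbb P)$ for all $y$. If it holds and $G(\mathbb Q)>0$, then
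$$
S_g(\mathbb Q,\mathbb Q)\ge S_g(\mathbb P,\mathbb Q)\ge S_g(\mathbb P,\mathbb P),
$$
which means that $G(\mathbb Q)\le G(\mathbb P)$. For the converse, differentiate $G((1-t)\mathbb P+t\delta_y)$ at $t=0$. ∎

## 4. Geometric kernels and hyperbolicity

Hyperbolicity passes to subsets of $\Omega$, so in this section we may take $\Omega$ to be a closed ball. The kernels $A$, $D$ and $C_k$ are positive at points in general position. By Theorem 1, only their sections need to be examined.

For $0<s\le2$ we use the binomial series
$$
(1-t)^{s/2}=1-\sum_{j\ge1}c_jt^j,\qquad |t|\le1.\tag{7}
$$
Here $c_j\ge0$ and $\sum_jc_j=1$, and all $c_j$ are positive if $s<2$.

The first result is the continuous counterpart of the theorem on powers of determinants in Anari et al. (2024).

**Theorem 3.** *For $0<s\le2$, the kernels $D^s$ and $A^s$ are hyperbolic.*

*Proof.* Fix $z_3,\dots,z_n$, and let $\pi$ be the orthogonal projection onto the orthogonal complement of their span. Put $\phi(x)=\pi x/\|\pi x\|$, with $\phi(x)=0$ if $\pi x=0$. For a constant $c\ge0$ depending on the $z_i$,
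$$
D(x,y,z_3,\dots,z_n)^s=c\,\|\pi x\|^s\,\|\pi y\|^s\,\bigl(1-\langle\phi(x),\phi(y)\rangle^2\bigr)^{s/2}.
$$
Integer powers of an inner product are positive definite, so (7) shows that the last factor is negative definite. By Proposition 1(i), the section is hyperbolic.

For $n\ge3$,
$$
(n-1)!\,A(x,y,z_3,\dots,z_n)=D(x-z_n,\,y-z_n,\,z_3-z_n,\dots,z_{n-1}-z_n),
$$
so the sections of $A^s$ are multiples of translated sections of $D^s$. For $n=2$, the kernel $A^s=\|x-y\|^s$ is negative definite. ∎

The convex hull of more than $k+1$ points is not described by a single determinant. Its sections are instead mixed volumes. Let $V(M_1,\dots,M_d)$ denote the mixed volume of non-empty compact convex sets, and let $\mathbb B$ be the closed unit ball. We use the following facts (Schneider, 2014, Chapter 5 and Theorem 7.3.1).

- The mixed volume is symmetric, continuous, monotone, and linear in each argument under Minkowski combinations with non-negative coefficients.
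- There are constants $\gamma_k>0$ such that $V_k(M)=\gamma_kV(M[k],\mathbb B[d-k])$.
- The Alexandrov–Fenchel inequality holds: for any list $\mathcal M$ of $d-2$ such sets,
$$
V(M,M',\mathcal M)^2\ge V(M,M,\mathcal M)\,V(M',M',\mathcal M).
$$

For a non-empty compact convex set $K$, write $K_x=\operatorname{conv}(K\cup\{x\})$ and $K_{xy}=\operatorname{conv}(K\cup\{x,y\})$.

**Proposition 2.** *For $2\le k\le d$ and all $x,y\in\mathbb R^d$,*
$$
V_k(K_{xy})=\gamma_k\,V(K_x,K_y,K[k-2],\mathbb B[d-k]).\tag{8}
$$

For $k=d$ and polytopes, this is covered by an example in Bihan and Soprunov (2019, Section 3). Appendix B has a direct proof for all $k$. The point of (8) is that $x$ and $y$ enter through separate arguments.

**Theorem 4.** *For $1\le k\le d$, $n\ge k+1$ and $0<s\le1$, the kernel $C_k^s$ of order $n$ is hyperbolic. In particular,*
$$
\mathbb P\mapsto\bigl(\mathsf E[V_k(\operatorname{conv}\{X_1,\dots,X_n\})]\bigr)^{1/n}
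$$
*is concave on the compactly supported probability measures on $\mathbb R^d$.*

*Proof.* The sections of $C_k$ have the form $b(x,y)=V_k(K_{xy})$ with $K=\operatorname{conv}\{z_3,\dots,z_n\}$. The case $n=2$ is contained in Theorem 3, so we may assume that $K$ is non-empty. We show that $b^s$ is hyperbolic for every non-empty compact convex $K$. By approximating $K$ with $K+\varepsilon\mathbb B$, we may assume that $K$ has interior points. Then $b>0$, and by Proposition 1(iii) it is enough to treat $s=1$.

Let $k\ge2$. To a measure $\mathbb P=\sum_ip_i\delta_{x_i}$ associate the Minkowski combination $K_{\mathbb P}=\sum_ip_iK_{x_i}$. By (8) and linearity,
$$
B(\mathbb P,\mathbb Q)=\gamma_k\,V(K_{\mathbb P},K_{\mathbb Q},K[k-2],\mathbb B[d-k])
$$
for finitely supported $\mathbb P$ and $\mathbb Q$. The Alexandrov–Fenchel inequality now says that $b$ is hyperbolic.

Let $k=1$, and write $h_M$ for the support function of $M$. Then $b(x,y)$ is a positive multiple of
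$$
\int\max\{h_{K_x}(u),h_{K_y}(u)\}\,\sigma(du).
$$
The function $\max\{t,t'\}=(t+t'+|t-t'|)/2$ is negative definite on $\mathbb R$. So $b$ is negative definite, and Proposition 1(i) applies.

The last assertion follows from Theorem 2. ∎

## 5. Applications

### 5.1. Random simplices and polytopes on the sphere

Parts (a) and (b) of the next theorem settle the first conjecture of Bilyk et al. (2023). We write $\mathbb Q^-$ for the image of $\mathbb Q$ under $x\mapsto-x$.

**Theorem 5.** *Let $g$ be one of the following kernels of order $n$:*

*(a) $g=A^s$, with $2\le n\le d+1$ and $0<s<2$;*

*(b) $g=D^s$, with $2\le n\le d$ and $0<s<2$;*

*(c) $g=C_k^s$, with $1\le k\le d$, $n\ge k+1$ and $0<s\le1$.*

*Then $G(\mathbb Q)\le G(\sigma)$ for every probability measure $\mathbb Q$ on $\mathbb S^{d-1}$. In (a) and (c), equality holds if and only if $\mathbb Q=\sigma$. In (b), it holds if and only if $\mathbb Q+\mathbb Q^-=2\sigma$.*

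*Proof.* By Theorems 3 and 4, $g$ is hyperbolic. It is positive $\sigma^{\otimes n}$-almost everywhere, so $G(\sigma)>0$. By rotation invariance, $G(y,\sigma[n-1])$ is constant on the sphere, and it therefore equals its mean $G(\sigma)$. Corollary 1 gives the inequality. The equality cases are determined in Appendix A. ∎

### 5.2. Sampling from a convex body

By Theorem 4, Corollary 1 characterizes the best sampling distributions on any convex body, for any sample size. For the ball the answer is explicit.

**Corollary 2.** *Let $1\le k\le d$ and $n\ge k+1$. Among all distributions on $\mathbb B$, the only maximizer of $\mathsf E[V_k(\operatorname{conv}\{X_1,\dots,X_n\})]$ is $\sigma$.*

*Proof.* We have $V_k(K_y)=\gamma_kV(K_y,K[k-1],\mathbb B[d-k])$. This is immediate for $k=1$, and for $k\ge2$ it is (8) with $x\in K$. Since $K_{ty+(1-t)y'}\subset tK_y+(1-t)K_{y'}$ for $t\in[0,1]$, monotonicity and linearity show that $C_k$ is convex in each argument.

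Let $X\sim\mathbb Q$ take values in $\mathbb B$, and fix $e\in\mathbb S^{d-1}$. If $\|X\|<1$, move $X$ to a random endpoint of the chord through $e$ and $X$, chosen so that the conditional mean is $X$. The resulting law $\mathbb Q'$ lives on the sphere. Applying Jensen's inequality to one argument at a time gives $G(\mathbb Q)\le G(\mathbb Q')$.

If $\mathbb Q$ gives positive mass to the open ball, then $\mathbb Q'$ has an atom at $e$, so $G(\mathbb Q')<G(\sigma)$ by Theorem 5. Otherwise Theorem 5 applies to $\mathbb Q$ itself. ∎

Similarly, let $\mathbb P$ be uniform on the vertices of a cube and $g=C_k$. Then $G(y,\mathbb P[n-1])$ is convex in $y$ and equals $G(\mathbb P)$ at every vertex. By Corollary 1, $\mathbb P$ is optimal among all distributions on the cube, for all $k$ and $n\ge k+1$.

### 5.3. Exponents above two

We now prove the second conjecture. Carrillo et al. (2017) used the second variation to obtain finite supports for pair interactions. Here the induced pair kernel depends on the maximizer and is not a function of distance, so we need a different argument to exclude accumulation points.

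**Theorem 6.** *Let $s>2$ and $2\le n\le d+1$, and let $\Omega\subset\mathbb R^d$ be a compact set containing $n$ affinely independent points. For $g=A^s$, every probability measure on $\Omega$ that maximizes $G$ has finite support.*

*Proof.* Let $\mathbb Q$ be a maximizer with support $F$, and note that $G(\mathbb Q)>0$. Let $Z_3,\dots,Z_n\sim\mathbb Q$ be independent, and put
$$
W_y=(Z_3-y)\wedge\dots\wedge(Z_n-y),\qquad b(x,y)=\mathsf E\bigl[\|(x-y)\wedge W_y\|^s\bigr],
$$
with $W_y=1$ if $n=2$. Then $b(x,y)=((n-1)!)^s\,G(x,y,\mathbb Q[n-2])$, so $b$ is symmetric. It is continuously differentiable in $x\in\mathbb R^d$, with directional derivative
$$
\partial_vb(x,y)=s\,\mathsf E\Bigl[\|(x-y)\wedge W_y\|^{s-2}\,\bigl\langle(x-y)\wedge W_y,\;v\wedge W_y\bigr\rangle\Bigr].\tag{9}
$$

We first show that $b$ is negative definite on $F$. Take $y_1,\dots,y_m\in F$ and numbers $a_i$ with $\sum_ia_i=0$. Let $\nu_\varepsilon=\sum_ia_i\mathbb Q_{i,\varepsilon}$, where $\mathbb Q_{i,\varepsilon}$ is $\mathbb Q$ conditioned on the $\varepsilon$-ball around $y_i$. For small $|t|$, $\mathbb Q+t\nu_\varepsilon$ is a probability measure. The second derivative of $G(\mathbb Q+t\nu_\varepsilon)$ at $t=0$ is therefore non-positive, that is, $B(\nu_\varepsilon,\nu_\varepsilon)\le0$. Letting $\varepsilon\to0$ proves the claim.

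Since $b$ vanishes on the diagonal, Schoenberg's theorem represents $\sqrt b$ on $F$ as the distance between images in a Hilbert space (Berg et al., 1984, Chapter 3, Proposition 3.2). In particular, $\sqrt b$ satisfies the triangle inequality on $F$.

Suppose that $F$ is infinite. By compactness, there are points $x_j\ne x$ in $F$ and a unit vector $v$ such that $t_j=\|x_j-x\|\to0$ and $(x_j-x)/t_j\to v$. For every $y\in F$,
$$
|b(x_j,y)-b(x,y)|\le\Bigl(\sqrt{b(x_j,y)}+\sqrt{b(x,y)}\Bigr)\sqrt{b(x_j,x)}=O(t_j^{s/2})=o(t_j).
$$
Hence $\partial_vb(x,y)=0$ for every $y\in F$. Put $y=x_j$ in (9), divide by $-s\,t_j^{s-1}$, and let $j\to\infty$. Bounded convergence gives $\mathsf E[\|v\wedge W_x\|^s]=0$. By continuity,
$$
v\wedge(z_3-x)\wedge\dots\wedge(z_n-x)=0\qquad\text{for all }z_3,\dots,z_n\in F.
$$
But $G(\mathbb Q)>0$, so $F-x$ spans a space of dimension at least $n-1$. We can thus choose $n-2$ vectors in $F-x$ that are linearly independent together with $v$. This is a contradiction. ∎

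In particular, $\sigma$ is not a maximizer when $s>2$. By Corollary 1, $A^s$ is then not hyperbolic on the sphere, so the range of exponents for $A^s$ in Theorem 3 is sharp.

## 6. Discussion

Together with the known case $s=2$, Theorems 5 and 6 show that Björck's transition from a uniform maximizer to discrete ones occurs at $s=2$ for simplices of every dimension. Example 1 shows why concavity of $G$ could not have given this result. The standardized score requires only hyperbolicity, which survives the point-dependent scale factors that appear when all but two vertices are fixed.

Two questions remain. For $s>2$ and $3\le n\le d$, Theorem 6 does not say which finite configurations are optimal on the sphere. For hulls of $n>k+1$ points, Theorem 5 covers only $s\le1$, and we do not know the largest exponent for which $\sigma$ remains optimal.

## Appendix A. Equality cases on the sphere

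We first turn equality of the expectations into an identity that holds for every position of $n-1$ points.

**Lemma 1.** *Let $g$ be as in Theorem 5, and suppose that $G(\mathbb Q)=G(\sigma)$. Then $\nu=\mathbb Q-\sigma$ satisfies $G(\nu,z_1,\dots,z_{n-1})=0$ for all $z_1,\dots,z_{n-1}\in\mathbb S^{d-1}$.*

*Proof.* Put $a_j=G(\mathbb Q[j],\sigma[n-j])$, so that $a_0=a_1=a_n>0$. The second inequality in (6) gives $a_2\ge a_0$, and $a_1^2\ge a_0a_2$ gives $a_2\le a_0$. Hence
$$
G(\nu,\sigma[n-1])=a_1-a_0=0,\qquad G(\nu,\nu,\sigma[n-2])=a_2-2a_1+a_0=0.
$$

We show by induction on $j=0,\dots,n-1$ that $G(\nu,z_1,\dots,z_j,\sigma[n-1-j])=0$ for all $z=(z_1,\dots,z_j)$. The case $j=0$ was just proved. Assume the claim for some $j\le n-2$, and consider the hyperbolic forms
$$
B_z=G(\cdot,\cdot,z_1,\dots,z_j,\sigma[n-2-j]).
$$
By the induction hypothesis, $B_z(\nu,\sigma)=0$. Since $g>0$ almost everywhere, $B_z(\sigma,\sigma)>0$ for almost every $z$. For these $z$, Proposition 1(ii) gives $B_z(\nu,\nu)\le0$.

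The integral of $B_z(\nu,\nu)$ with respect to $\sigma^{\otimes j}$ is $G(\nu,\nu,\sigma[n-2])=0$. So $B_z(\nu,\nu)=0$ for almost every $z$. The second part of Proposition 1(ii) gives $B_z(\nu,y)=0$ for all $y$ and almost every $z$, and continuity extends this to every $z$. This is the claim for $j+1$. ∎

*Proof of the equality cases in Theorem 5.* Suppose that $G(\mathbb Q)=G(\sigma)$, and let $\nu=\mathbb Q-\sigma$.

Consider (a) and (c), with $k=n-1$ in case (a), so that $A=C_k$. Apply Lemma 1 to $k$ affinely independent points of the sphere, repeated if necessary. The hull of these points and $x$ has $k$-dimensional volume proportional to the distance from $x$ to their affine hull $H$. Hence
$$
\int\operatorname{dist}(x,H)^s\,\nu(dx)=0.\tag{10}
$$
We claim that
$$
\int\|x-y\|^s\,\nu(dx)=0\qquad\text{for all }y\in\mathbb S^{d-1}.\tag{11}
$$
For $k=1$ this is (10). For $k\ge2$, let $\|y\|<1$ and let $E$ be a linear subspace of dimension $k-1$. Then $y+E$ is the affine hull of $k$ points of the sphere, so (10) holds with $H=y+E$. If $E$ is uniformly distributed, the mean of $\operatorname{dist}(x,y+E)^s$ is $c\|x-y\|^s$, where $c>0$ because $k-1<d$. Averaging (10) over $E$ and letting $y$ tend to the sphere proves (11).

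On the sphere, $\|x-y\|^s=2^{s/2}(1-\langle x,y\rangle)^{s/2}$. Integrate (11) against $\nu$ and use the uniformly convergent series (7). Since $\nu$ has total mass zero,
$$
0=\sum_{j\ge1}c_j\iint\langle x,y\rangle^j\,\nu(dx)\nu(dy)=\sum_{j\ge1}c_j\Bigl\|\int x^{\otimes j}\,\nu(dx)\Bigr\|^2 .
$$
All $c_j$ are positive, so all moments of $\nu$ vanish. By the Stone–Weierstrass theorem, $\nu=0$.

In case (b), Lemma 1 gives (10) for every linear subspace $H$ of dimension $n-1$. Fix $y\in\mathbb S^{d-1}$ and take $H=\mathbb Ry+E$, where $E$ is a uniformly distributed subspace of $y^\perp$ of dimension $n-2$. The mean of $\operatorname{dist}(x,H)^s$ is $c(1-\langle x,y\rangle^2)^{s/2}$, where $c>0$ because $n-2<d-1$. The same series argument shows that all moments of $\nu$ of even degree vanish. Thus $\nu+\nu^-=0$, that is, $\mathbb Q+\mathbb Q^-=2\sigma$. Conversely, this condition gives $G(\mathbb Q)=G(\sigma)$, because $D$ is even in each argument. ∎

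## Appendix B. Proofs of the propositions

*Proof of Proposition 1.* (i) For finitely supported probability measures, negative definiteness gives
$$
B_0(\mathbb P,\mathbb Q)\ge\tfrac12\bigl(B_0(\mathbb P,\mathbb P)+B_0(\mathbb Q,\mathbb Q)\bigr)\ge\sqrt{B_0(\mathbb P,\mathbb P)B_0(\mathbb Q,\mathbb Q)} .
$$
By homogeneity, the inequality between the outer terms holds for all finitely supported non-negative measures. Apply it to $w\mathbb P$ and $w\mathbb Q$.

(ii) The measures $\mu=\mathbb P+\varepsilon|\nu|$ and $\mu+\varepsilon\nu$ are non-negative. Applying (4) to them and expanding gives
$$
\varepsilon^2\bigl(B(\nu,\mu)^2-B(\nu,\nu)B(\mu,\mu)\bigr)\ge0 .
$$
Dividing by $\varepsilon^2$ and letting $\varepsilon\to0$ proves the first statement.

If $B(\mathbb P,\mathbb P)>0$, it follows that $B$ is negative semidefinite on $N=\{\eta:B(\eta,\mathbb P)=0\}$. If $\nu\in N$ and $B(\nu,\nu)=0$, the Cauchy–Schwarz inequality gives $B(\nu,\eta)=0$ for all $\eta\in N$. Every $\delta_y$ is the sum of an element of $N$ and a multiple of $\mathbb P$, so $B(\nu,y)=0$.

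(iii) Fix $x_0\in\Omega$, and put $w=b(\cdot,x_0)$ and $b_0(x,y)=b(x,y)/(w(x)w(y))$. If $\sum_ia_i=0$, then $\nu=\sum_ia_i\delta_{x_i}/w(x_i)$ satisfies $B(\nu,x_0)=0$. By (ii),
$$
\sum_{i,j}a_ia_jb_0(x_i,x_j)=B(\nu,\nu)\le0 .
$$
So $b_0$ is negative definite. A non-negative negative definite function remains negative definite when raised to a power $s\in(0,1]$ (Berg et al., 1984, Chapter 3, Corollary 2.10). Now apply (i) to $w^s$ and $b_0^s$. ∎

*Proof of Proposition 2.* We prove that
$$
V(K_{xy}[k],L[d-k])=V(K_x,K_y,K[k-2],L[d-k])
$$
for polytopes $K$ and $L$. The proposition then follows by continuity.

Let $M^u$ be the face of a polytope $M$ with outer unit normal $u$, and let $V'$ be the $(d-1)$-dimensional mixed volume in $u^\perp$. For polytopes,
$$
V(M_1,\dots,M_d)=\frac1d\sum_uh_{M_1}(u)\,V'(M_2^u,\dots,M_d^u),
$$
where only finitely many terms are non-zero (Schneider, 2014, Section 5.1). We may therefore replace $M_1$ by a polytope $M_1'\subset M_1$ without changing the mixed volume, provided that $V'(M_2^u,\dots,M_d^u)=0$ whenever $h_{M_1'}(u)<h_{M_1}(u)$. A mixed volume is zero if one argument is a point, or if two arguments lie in a common line (Schneider, 2014, Theorem 5.1.8).

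Start from $V(K_{xy}[k],L[d-k])$ and make the following replacements.

1. While at least three arguments equal $K_{xy}$, replace one of them by $K$. If $h_K(u)<h_{K_{xy}}(u)$, then $K_{xy}^u$ lies in the segment $[x,y]$, and this face occurs at least twice among the remaining arguments. We arrive at $V(K_{xy},K_{xy},K[k-2],L[d-k])$.
2. Replace the first argument by $K_x$. If $h_{K_x}(u)<h_{K_{xy}}(u)$, then the second argument has the face $K_{xy}^u=\{y\}$.
3. Replace the second argument by $K_y$. If $h_{K_y}(u)<h_{K_{xy}}(u)$, then $\langle x,u\rangle>h_K(u)$, so the first argument has the face $K_x^u=\{x\}$.

None of these steps changes the mixed volume, which proves the identity. ∎
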